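# Isostaticity and Excess Grain Area in Large Packings of Frictionless Disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study contact networks of soft frictionless disks with continuously distributed radii, taking the system size to infinity before the energy $E$ is taken to zero. We prove a bound on the excess coordination $\Delta Z$ that holds uniformly in the system size, and simultaneously for all configurations. For grains that move a bounded distance during preparation it gives $\Delta Z=O(1/\log(1/E))$, so that stable packings become isostatic in the thermodynamic limit. The proof writes the Jacobian of the contact constraints as a positive sum of products of areas of triangles inscribed in the grains. We also prove that the grain polygon area carried by redundant contacts is bounded above and below by multiples of their number, up to an error of order $E$. The logarithmic rate and the coefficient of the displacement term are optimal among configurations of low energy. We construct stable packings showing that mechanical stability does not remove the dependence on displacement.

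## 1. Introduction

Soft repulsive particles lose their rigidity when they are decompressed through the unjamming transition. For frictionless disks, simulations show that the mean number of contacts per grain falls to the isostatic value 4, and that the excess $\Delta Z$ vanishes as a power of the energy [1]. This behaviour has been explained by arguments of marginal stability [2] and incorporated into a scaling description [3].

Ramola and Chakraborty [4] described the transition geometrically. They joined the contact points of each disk into a "grain polygon", and used the fraction $A_G$ of space covered by these polygons as an order parameter. Their simulations gave $\Delta A_G\sim\Delta Z^{1.00}$ and $\Delta A_G\sim E^{0.28}$. They also derived the isostatic count, assuming that the constraints associated with the voids are independent. A later mean-field theory [5] gave $\Delta A_G\sim\Delta Z\sim E^{1/4}$.

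Isostaticity has long been attributed to the absence of coincidences among the radii [6], and this is now a theorem for hard disks. Connelly, Gortler, Solomonides and Yampolskaya [7] proved that a collectively jammed packing of $n$ disks on a torus has $2n-1$ contacts if the radii and the torus are generic. Connelly, Gortler and Theran [8] proved that a planar packing with generic radii has at most $2n-3$ contacts.

These theorems concern exact tangencies among finitely many disks, whereas critical scaling takes the large-system limit first. At fixed $E>0$, a large collection of radii contains many approximate coincidences, and genericity does not exclude them. Protocols that exchange or adjust radii do in fact produce hyperstatic, and even fully triangulated, packings [9,10]. We know of no earlier proof that $\Delta Z$ is small at small $E$ uniformly in the system size.

## 2. Summary and Overview of Results

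Let $L$ be the shorter side of the box, $\nu$ the fraction of grains that are not rattlers, and $\mathcal D$ the mean of $\log(1+\text{displacement})$ over the grains. Our main result is that, with probability at least $1-e^{-N}$ over the $N$ radii, *every* stable packing with $E<1$ obeys

$$
-\frac{8}{L}\le\Delta Z,\qquad 
\nu\,\Delta Z\le\frac{C+8\mathcal D+8\log(1+\mathcal D)}{\log(1/E)}+\frac{C_0}{L}.\tag{1}
$$

The constants do not depend on $N$ or on the protocol, and the upper bound does not require force balance. If $\nu$ stays away from zero and the typical displacement grows more slowly than every power of $1/E$, then $\Delta Z\to0$ as $L\to\infty$ followed by $E\to0$.

We next show that the grain area in excess of that of any isostatic skeleton of the packing is comparable to $\Delta Z$. This is a rigorous form of the linear law measured in [4]. Finally, we show by explicit constructions in what sense (1) is optimal. We do not derive the exponents $0.28$ or $1/4$, which describe particular ensembles.

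The paper is organised as follows. Section 3 defines the model. Section 4 establishes the geometric properties of the contact network, including the determinant identity. Section 5 proves (1) and applies it to descent protocols. Section 6 treats the grain area, and Section 7 constructs hyperstatic packings.

## 3. Jammed Configurations

We consider $N$ disks with independent radii $\sigma_g\in[a,1]$, where $a>0$. Each radius has a probability density bounded by $\Lambda$, and the densities may differ between grains. The centres $\mathbf x_g$ lie in a periodic rectangular box with sides $L_1,L_2\in[5,N^2]$, and $L=\min(L_1,L_2)$. The box may be chosen after the radii are known, which covers protocols that grow or shrink all grains together.

The overlap of a pair and the energy per grain are

$$
h_{gg'}=\sigma_g+\sigma_{g'}-|\mathbf x_g-\mathbf x_{g'}|,\qquad
E=\frac1N\sum_{\text{pairs}}\frac12\Big(\frac{h_{gg'}}{\sigma_g+\sigma_{g'}}\Big)^2\Theta(h_{gg'}).\tag{2}
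$$

A contact is a pair with $h>0$, counted once. Grains without contacts are rattlers. If the other $n$ grains share $N_c$ contacts, then $\Delta Z=2N_c/n-4$ and $\nu=n/N$. We call a packing *stable* if $E>0$, all forces balance, no pair is exactly tangent, and the Hessian of $E$ exists and is positive semidefinite.

Each grain is assigned an *anchor* before the radii are drawn. Usually this is its starting point, specified in fractions of the box sides. We also allow the anchor to be a grain with a smaller label, so that relative displacements can be used. With $D_g$ the distance from grain $g$ to its anchor in the final box, we define

$$
\mathcal D=\frac1N\sum_g\log(1+D_g),\qquad \Phi=\mathcal D+\log(1+\mathcal D).\tag{3}
$$

Random starting points that are independent of the radii are covered by conditioning on them. Until Section 7, $C$ and $c$ denote positive constants depending only on $a$ and $\Lambda$, and $C_0$ depends only on $a$.

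## 4. Contact Network

### 4.1 Deep Overlaps

A small energy allows a few large overlaps, which we first isolate. Fix a threshold $\tau\le a/20$ depending only on $a$. Call a grain *good* if none of its overlaps exceeds $\tau$, and call two grains *neighbours* if their centres are within distance 3.

By (2), the number $N_d$ of pairs with overlap greater than $\tau$ is at most $8NE/\tau^2$. Divide the box into cells of diameter at most $a$, with sides comparable to $a$. Two centres in one cell overlap by at least $a$, so a cell contains at most one good grain. If cell $Q$ contains $k_Q$ grains that are not good, then $\sum k_Q\le2N_d$ and $\sum k_Q(k_Q-1)\le2N_d$. Neighbours lie within a bounded number of cells of each other. It follows that

- a good grain has at most $C_0$ good neighbours;
- at most $C\sum(k_Q+k_Q^2)\le CNE$ neighbouring pairs involve a grain that is not good.

### 4.2 Planarity and Contact Angles

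Consider disks in the plane and a graph $G$ on them. We call the configuration *admissible* if every overlap is at most $t=a/10$ and $|h_e|\le t$ for every edge $e$ of $G$.

**Lemma 1.** *In an admissible configuration the straight edges of $G$ do not cross, and edges at a common grain make an angle of at least $a/2$.*

*Proof.* Write $d_{ij}$ for distances between centres. Suppose a third centre $i$ is at distance $\alpha$ from a point of the edge $kl$. Then $d_{ik}+d_{il}\le d_{kl}+2\alpha$, which gives $\alpha\ge a-3t/2=0.85a$.

Suppose that edges $ij$ and $kl$ cross at $z$, labelled so that the angles $izk$ and $jzl$ are at most $\pi/2$. All four centres are at least $0.85a$ from $z$. Since $\sqrt{u^2+v^2}\le u+v-(2-\sqrt2)\min(u,v)$, we obtain

$$
d_{ik}+d_{jl}\le d_{ij}+d_{kl}-0.99a.
$$

Admissibility gives $d_{ik}+d_{jl}\ge d_{ij}+d_{kl}-4t$, a contradiction.

Finally, let edges $ij$ and $ik$ make an angle $\theta$, with $d_{ij}\ge d_{ik}$. Then

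$$
\sigma_j+\sigma_k-t\le d_{jk}\le d_{ij}-d_{ik}+\theta d_{ik}\le\sigma_j-\sigma_k+2t+2.1\,\theta ,
$$

so $\theta\ge a/2$. ∎

### 4.3 Triangulation and Fictitious Contacts

Let $G$ have $s$ vertices and $M$ edges. Let $J$ be the $M\times3s$ matrix of derivatives of the $h_e$ with respect to the centres and the radii. In the three columns of an endpoint $g$, row $e$ equals $(\mathbf n_{g,e},1)$, where $\mathbf n_{g,e}$ is the unit vector from $g$ along $e$.

The rows of $J$ are known to be independent, by the Cauchy–Alexandrov lemma [8,11]. We need a quantitative form of this fact.

**Lemma 2.** *In an admissible configuration, some $M\times M$ minor of $J$ has absolute value at least $c^s$.*

*Proof.* Enclose the drawing in a large triangle and add "fictitious contacts", as in [4], until it is triangulated. There are now $s$ inner vertices and $3s$ inner edges.

At each inner vertex we assign unit vectors to the fictitious edges. We spread them evenly in the angular gaps between the true edges, respecting the cyclic order. They need not be the geometric directions. By Lemma 1, the vectors at $g$ are then separated by angles of at least $a/(2\deg g)$, where $\deg g$ is the degree in the triangulation. Let $\tilde J$ be the $3s\times3s$ matrix with entries $(\mathbf n_{g,e},1)$. Its rows include those of $J$.

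Expand $\det\tilde J$ along the triples of columns. Each nonzero term allots every inner edge to one of its inner endpoints, with three edges allotted to each. Directing edges away from the vertex to which they are allotted gives a *3-orientation*. Schnyder [12] proved that every plane triangulation has one. The factor at $g$ is $\pm2\,\mathrm{area}(\triangle_g)$, where $\triangle_g$ is the triangle whose corners are the three allotted unit vectors.

We claim that all terms have the same sign. Two 3-orientations differ by reversing edge-disjoint directed simple cycles, so it suffices to reverse one cycle, of length $\ell$. Each vertex of the cycle exchanges one cycle edge for the other. This permutes the rows by an $\ell$-cycle and contributes $(-1)^{\ell-1}$.

At such a vertex, move the unit vector from the old edge to the new one through the inside of the cycle. The $3\times3$ determinant changes sign whenever the vector passes another allotted edge. If the cycle encloses $j$ vertices, Euler's formula shows that it encloses $3j+\ell-3$ edges. Exactly $3j$ of these are allotted to the enclosed vertices, so the passages contribute $(-1)^{\ell-3}$. The two signs cancel, and

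$$
|\det\tilde J|=\sum_{\text{3-orientations}}\ \prod_g 2\,\mathrm{area}(\triangle_g).\tag{4}
$$

A triangle inscribed in the unit circle, with arcs $\alpha_i\ge\theta$, satisfies

$$
2\,\mathrm{area}=4\prod_{i=1}^3\sin(\alpha_i/2)\ge4(\theta/\pi)^3.\tag{5}
$$

The degrees sum to at most $6s$, so $\prod_g\deg g\le6^s$. A single term of (4) therefore gives $|\det\tilde J|\ge[4(a/12\pi)^3]^s$.

Now expand $\det\tilde J$ along the rows of $J$. There are at most $2^{3s}$ terms. Every row has norm at most 2, so each complementary minor is at most $2^{3s}$. Some minor of $J$ is thus at least $64^{-s}|\det\tilde J|$. ∎

The sign argument is modelled on Kasteleyn's argument for dimers [13]. David and Eynard [14] gave a related combinatorial expansion for the Jacobian of Delaunay circle patterns.

## 5. Network Properties

For a set $S$ of grains, let $M_\varepsilon(S)$ be the number of pairs in $S$ with $h\ge-\varepsilon$. This counts contacts together with gaps of width at most $\varepsilon$.

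**Theorem 1.** *With probability at least $1-e^{-N}$ over the radii, the following holds for every box, every configuration, every $\varepsilon\in(0,1)$ with $E\le\varepsilon^2$, and every set $S$:*

$$
\frac{M_\varepsilon(S)-2|S|}{N}\le\frac{C+2\Phi}{\log(1/\varepsilon)}+\frac{C_0}{L}.\tag{6}
$$

We prove this by showing that each excess contact costs a factor $\varepsilon$ in probability, and then counting networks.

### 5.1 Radii Compatible with a Network

Fix a graph $G$ with $M\ge1$ edges on $s\le N$ grains, and for each grain a square of side 2 in the plane. Let $R(\varepsilon)\subset[a,1]^s$ be the set of radii for which centres can be placed in these squares such that

- all overlaps are at most $a/20$;
- $h_e\ge-\varepsilon$ on every edge;
- $\sum_eh_e^2\le11N\varepsilon^2$.

This set grows with $\varepsilon$. Put $\varepsilon_0=a/40$. If $R(\varepsilon_0)$ is not empty, Lemma 1 gives $M\le3s$.

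**Lemma 3.** *For $\varepsilon\le\varepsilon_0$, $\ \mathrm{vol}\,R(\varepsilon)\le C^N\varepsilon^{M-2s}$.*

*Proof.* Let $\Omega\subset\mathbb R^{3s}$ be the set of admissible configurations with radii in $[a,1]$, centres within $\varepsilon$ of their squares, and $\|h\|_2\le7\sqrt N\varepsilon$. All the sets involved are semialgebraic, and hence measurable.

Take radii in $R(\varepsilon)$ and a corresponding placement. Moving every centre by at most $\varepsilon$ changes each $h_e$ by at most $2\varepsilon$, and so gives a point of $\Omega$. Therefore

$$
\mathrm{vol}\,\Omega\ge(\pi\varepsilon^2)^s\,\mathrm{vol}\,R(\varepsilon).
$$

By Lemma 2, $\Omega$ is covered by at most $2^{3s}$ pieces, on each of which a specified minor of $J$ is at least $c^s$ in absolute value. On one piece, fix the $3s-M$ coordinates outside the minor. For a given vector $h$, the remaining coordinates solve the $M$ quadratic equations

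$$
|\mathbf x_g-\mathbf x_{g'}|^2=(\sigma_g+\sigma_{g'}-h_{gg'})^2 .
$$

Solutions in the piece are nondegenerate, so Bézout's theorem allows at most $2^M$ of them. Changing variables to $h$ bounds the volume of the slice by $c^{-s}2^M$ times the volume of an $M$-dimensional ball of radius $7\sqrt N\varepsilon$. That ball has volume at most

$$
(98\pi eN/M)^{M/2}\varepsilon^M\le C^N\varepsilon^M .
$$

Each fixed coordinate ranges over an interval of length at most 3. Hence $\mathrm{vol}\,\Omega\le C^N\varepsilon^M$, and the lemma follows. ∎

This use of Bézout's theorem is familiar from estimates for tubes around algebraic sets [15]. The new input is the lower bound on the minor.

### 5.2 Counting the Networks

We now prove Theorem 1. Section 4.1 gives $M_\varepsilon(S)\le CN$, which settles the case $\varepsilon>\varepsilon_0$. Assume $\varepsilon\le\varepsilon_0$.

Divide the box into an $N_1\times N_2$ grid, with $N_i=\lceil L_i\rceil$. Remove from $S$ the grains that are not good, taking $\tau=a/20$. Join the remaining pairs that have $h\ge-\varepsilon$. There are at most $C_0N$ such edges, and each crosses a bounded number of grid lines. We can therefore cut the box along one horizontal and one vertical grid line while deleting at most $C_0N/L$ edges.

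This leaves a configuration in the plane, with a graph $G$ on $s$ grains. Its excess $m=M-2s$ satisfies

$$
m\ge M_\varepsilon(S)-2|S|-CN\varepsilon^2-C_0N/L.\tag{7}
$$

The positive overlaps have squares summing to at most $8N\varepsilon^2$, and the gaps contribute at most $3N\varepsilon^2$. The radii thus lie in $R(\varepsilon)$, for any squares containing the centres.

We describe this configuration by a *record*. It lists $N_1$, $N_2$, the two cuts, the retained grains and the graph $G$. It also lists, for all $N$ grains, the offset $v_g\in\mathbb Z^2$ from the cell of the anchor to the cell of the grain. Cells have sides at least $1/2$, so $|v_g|\le2D_g+2$.

The record determines the cell of every grain, in the order of their labels. Since $|N_i-L_i|<1$, it also determines a square of side 2 containing each centre in the cut box.

For given offsets there are at most $C^N$ records with $R(\varepsilon_0)$ not empty. Indeed, the grid and the cuts allow polynomially many choices, and the retained grains allow $2^N$. The retained centres are at least $a$ apart, so each has a bounded number of possible partners in $G$.

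Give the offsets the weight

$$
W=\prod_g\frac{c}{(1+|v_g|)^2\,[1+\log(1+|v_g|)]^2},
$$

with $c$ small enough that the weights sum to at most 1. Concavity of the logarithm gives $\log(1/W)\le N(C+2\Phi)$.

For each such record with $m\ge1$, define $\varepsilon_*$ by $A^N\varepsilon_*^m=W$, where $A$ is a large constant. Since $m\le N$, we have $\varepsilon_*\le1/A\le\varepsilon_0$. By Lemma 3 and the density bound, the radii lie in $R(\varepsilon_*)$ with probability at most $(C/A)^NW$. Summed over all records, this is at most $e^{-N}$ when $A$ is large enough.

Outside this event, radii in $R(\varepsilon)$ must have $\varepsilon>\varepsilon_*$. Hence

$$
m\log(1/\varepsilon)\le N\log A+\log(1/W)\le N(C+2\Phi).
$$

This inequality is trivial if $m\le0$. Combining it with (7) and $\varepsilon^2\log(1/\varepsilon)\le1$ proves Theorem 1. ∎

### 5.3 Coordination and Isostaticity

Taking $\varepsilon=\sqrt E$, with $S$ the grains that are not rattlers, gives the upper bound in (1).

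The lower bound is the usual stability argument [2], which we include for completeness. Let $u_e^\parallel$ and $u_e^\perp$ be the components of a relative displacement at a contact of length $d_e$, stiffness $k_e$ and force $f_e>0$. The Hessian form is

$$
\sum_e\big[k_e(u_e^\parallel)^2-(f_e/d_e)(u_e^\perp)^2\big].
$$

In a stable packing, a motion with all $u_e^\parallel=0$ must therefore have all $u_e^\perp=0$. It translates each connected component of the network. With $p$ components, the rigidity matrix has rank $2n-2p$.

Every component winds around the box, since otherwise an extreme grain of its convex hull would be unbalanced. Each thus has at least $L/2$ grains, and $p\le2n/L$. Then $N_c\ge2n-2p$ gives $\Delta Z\ge-8/L$, which completes the proof of (1).

Wherever the tiling of [4] is defined, Euler's formula gives the numbers of voids and fictitious contacts as

$$
N_V=n(1+\Delta Z/2),\qquad N_F=n(1-\Delta Z/2).
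$$

Equation (1) therefore supplies an upper bound on $N_V$ and a lower bound on $N_F$, which complement the bounds stated in [4].

Theorem 1 also applies to hard disks, with $E=0$. It bounds the mean number of neighbours within a gap $\varepsilon$ by $4+O\big((1+\mathcal D)/\log(1/\varepsilon)\big)+O(1/L)$.

### 5.4 Descent Protocols

For steepest descent with a relative force tolerance, the displacement can itself be bounded. Let $\dot{\mathbf x}_g=-\nabla_g(NE)$, and let $F$ be the root-mean-square net force, so that $\dot E=-F^2$. Suppose the descent starts at energy at most $E_0$ and stops no later than when $F$ falls to $\eta\sqrt E$. The root-mean-square displacement is then at most

$$
\int F\,dt\le\int_0^{E_0}\frac{dE}{\eta\sqrt E}=\frac{2\sqrt{E_0}}{\eta}.
$$

Consider $K$ such stages, separated by affine rescalings of the box, whose sides are never less than half their final values. Then $\mathcal D\le\log(1+4K\sqrt{E_0}/\eta)$. Since $\Phi\le2\mathcal D$, the output obeys

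$$
\nu\,\Delta Z\le\frac{C+16\log(1+4K\sqrt{E_0}/\eta)}{\log(1/E)}+\frac{C_0}{L}.\tag{8}
$$

No assumption about the structure of the output enters here. For bounded $E_0$, the first term vanishes with $E$ whenever $K/\eta$ grows more slowly than every power of $1/E$.

## 6. Grain Area

Following [4], we place the contact point of $g$ and $g'$ at

$$
\mathbf x_g+\frac{\sigma_g}{\sigma_g+\sigma_{g'}}(\mathbf x_{g'}-\mathbf x_g).
$$

The grain polygon is the convex hull of the contact points of a grain. The sum of the areas of these polygons, divided by $L_1L_2$, is $A_G$.

A *skeleton* of a stable packing is a set of contacts whose rows form a basis for the rows of the rigidity matrix. By Section 5.3 it has $2n-2p$ contacts. The number of redundant contacts is therefore

$$
N_s=\frac n2\Big(\Delta Z+\frac{4p}{n}\Big),\qquad 0<\frac{4p}{n}\le\frac8L .
$$

Let $A_G^{\rm sk}$ be the grain area computed from the contact points of the skeleton alone.

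**Theorem 2.** *For every stable packing with radii in $[a,1]$, and every skeleton,*

$$
cN_s-CNE\le L_1L_2\,(A_G-A_G^{\rm sk})\le2\pi N_s,\tag{9}
$$

*with constants depending only on $a$.*

*Proof.* Restore the redundant contacts one at a time. No polygon shrinks. Each step changes two polygons, each contained in a disk of radius at most 1. This gives the upper bound.

Every grain of the network has at least two skeleton contacts, since otherwise it could move on its own. Call a grain *regular* if it and all its neighbours are good, for a threshold $\tau$ chosen below. By Section 4.1, at most $CNE$ contacts have no regular endpoint.

At a regular grain, the contact directions are at least $a/2$ apart by the proof of Lemma 1. The contact points lie within $\tau$ of its circle. If they lay exactly on the circle, restoring a contact would add an inscribed triangle, of area at least $2a^2(a/2\pi)^3$ by (5). Moving the points by $\tau$ changes the area of their hull by at most an absolute constant times $\tau$. For $\tau$ small enough, each such step therefore adds an area of at least $c$. ∎

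Thus, at number density of order one and with $\nu$ bounded below, $A_G-A_G^{\rm sk}$ is comparable to $\Delta Z$ whenever $\Delta Z\gg E+1/L$. Combining (9) with (1) also gives

$$
A_G-A_G^{\rm sk}\le\frac{N}{L_1L_2}\left[\frac{C+8\pi\Phi}{\log(1/E)}+\frac{C_0}{L}\right].\tag{10}
$$

The reference area here is that of the packing's own skeleton. In [4] it is the ensemble value at $E=0$, and we do not prove that the two excesses are comparable.

## 7. Hyperstatic Packings

### 7.1 Sorted Patches

We first show that Theorem 1 is optimal. Take radii uniform on $[1/2,1]$, with anchors on a square lattice of spacing 5. Fix an integer $k\ge5$, and divide the lattice into square districts with $k\lceil\varepsilon^{-1/2}\rceil$ sites on a side.

In a fraction $q$ of the districts, sort the grains by radius and split them into consecutive groups of $k^2$. Arrange each group as a $k\times k$ rhombic patch of the triangular lattice, with spacing equal to twice its smallest radius. Give each patch its own square of side $5k$ within the district. Leave all other grains at their anchors.

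The spread of radii within a group has mean square at most $\varepsilon^2$. Each grain has a bounded number of overlaps, none larger than twice this spread. By the law of large numbers, $E\le C\varepsilon^2$ with probability tending to one as $N\to\infty$.

A patch has at least $3k^2-4k+1$ contacts. With $S$ the union of the patches,

$$
\frac{M_0(S)-2|S|}{N}\ge q\Big(1-\frac4k\Big),\qquad
\mathcal D\le q\Big[\tfrac12\log\frac1\varepsilon+\log(16k)\Big].\tag{11}
$$

Letting $\varepsilon\to0$ and then $k\to\infty$ shows that the coefficient 2 of $\Phi$ in (6) cannot be lowered. Taking $k=8$ and $q\approx1/\log(1/\varepsilon)$ gives bounded $\mathcal D$ and an excess of order $1/\log(1/\varepsilon)$. The logarithmic rate in (6) therefore cannot be improved.

### 7.2 Stable Packings

The patches above are not in force balance. We now show that the displacement term is needed, and has the correct order, for stable packings as well.

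**Theorem 3.** *Fix an even $P\ge8$ and an odd $k\ge3$. There are radius distributions and anchors as in Section 3 with the following property. For every small $\varepsilon$ there is an $N$ such that, with probability tending to one as $\varepsilon\to0$, the grains form a stable packing without rattlers, in a box of width proportional to $k$, with*

$$
c\varepsilon^2\le E\le C\varepsilon^2,\qquad \Delta Z=\frac4P,\qquad
\mathcal D\le\frac32\,\Delta Z\log\frac1E+C.\tag{12}
$$

Here $c$, $C$ and the distributions depend on $P$ and $k$, but not on $\varepsilon$. The proof has five steps. Dividing all lengths below by $1.5$ restores the units of Section 3.

**Reference packing.** Let $\lambda^2=3.8$. Row $j$ consists of $k$ disks at horizontal positions $\lambda(2i+j)$, with period $2\lambda k$. Even rows have radius $1.4$. Odd rows have radius $1.05$, except that rows $j\equiv1,3\pmod P$ have radius 1. Each disk touches two disks in the row above.

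Adjacent rows are $1.4$ apart when their radii sum to $2.4$, and about $1.484$ apart otherwise. Each disk in row 2 therefore also touches the disks directly below and above it, in rows 0 and 4. We call these contacts *braces*. Apart from their periodic repeats, all other pairs have positive gaps.

A *block* consists of rows $0,\dots,P$, where row $P$ is row 0 of the next block. Each block adds $kP$ disks and $2kP+2k$ contacts, so $\Delta Z=4/P$.

**Rigidity.** Consider a motion of one block that preserves contact lengths to first order. Each brace is the diagonal of a rigid rhombus. Let $\alpha_i$ and $\beta_i$ be the rotation rates of the rhombi below and above disk $i$ of row 2.

Opposite sides of an unbraced rhombus rotate equally. The rhombi between the disks of row 2 thus give $\alpha_i=\beta_{i+1}$ and $\alpha_{i+1}=\beta_i$. Since $k$ is odd, all these rates are equal, and horizontal periodicity makes them zero. Each higher disk is held by two nonparallel contacts below it. The motion is therefore a translation.

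**Tuning.** We call rows 2, 4, 5 and 6 *tuned*. Fix the centres in row 0. The unknowns are the centres in rows $1,\dots,P-1$, a common translation of row $P$, and the $4k$ tuned radii. This gives $2kP+2k+2$ unknowns for $2kP+2k$ tangency equations.

These equations are independent at the reference packing. A dependence would be a set of contact forces that balance in rows $1,\dots,P-1$, exert no total force on row $P$, and sum to zero at every tuned disk. At a disk of row 5 or 6, the two upper forces must then cancel, and so must the two lower ones. The forces between these rows therefore alternate between $f$ and $-f$. They transmit a horizontal force proportional to $f$, so $f=0$.

The remaining forces vanish row by row, upwards and downwards. An untuned disk has two remaining contacts, which are not parallel. A disk of row 4 or 2 has three, and their vectors $(\mathbf n,1)$ are independent by (5).

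The kernel is thus two-dimensional. It consists of uniform changes of the radii in rows 5 and 6, with the accompanying vertical shifts. Prescribing the mean radii of these two rows makes the system invertible. By the implicit function theorem, the tuned radii are smooth functions of the untuned radii and the two means. We call their values *targets*.

Draw the untuned radii and the two means independently and uniformly within $\delta_0$ of their reference values, with $\delta_0$ small. Every target has a nonzero gradient at the reference. Indeed, raising all radii in row 0 by $y$ changes those in rows 2 and 4 by $-y$ and $+y$ to first order, and raising either mean raises its row uniformly. Each target therefore has a bounded density.

For each tuned position in a block we introduce a species of grain, whose radii are independent with the same law as that target. This defines the radius distributions.

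**Matching.** Stack $B$ blocks cyclically and put $\delta=\delta_0\varepsilon$. For each species we must assign its $B$ grains to its $B$ targets with error at most $\delta$. Targets in blocks that are not adjacent are independent.

The law of a target is a Lipschitz image of the uniform measure on a cube of some fixed dimension $d$. Its support is thus an interval. Divide it into equal bins of width between $\delta/4$ and $\delta/2$. Each bin has probability at least $c\delta^d$.

Group the blocks into consecutive runs of length $b=\lceil\delta^{-3}\rceil$, and take $B$ to be a multiple of $b$ of order $\delta^{-2d-5}$. Set aside every $\lceil1/\delta\rceil$-th run. Within each other run, match as many grains as possible to targets in the same bin.

The count of grains or targets in any set of bins has variance at most three times its mean. The expected number unmatched in a run is therefore at most $C\sqrt{b/\delta}\le C\delta b$. By the inequalities of Markov and Chebyshev, with probability tending to one:

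1. at most $\sqrt\delta B$ grains remain;
2. the runs set aside leave at least $c\delta^{d+1}B$ grains, and at least as many targets, in every bin;
3. for every $j$, the numbers of remaining grains and targets in the first $j$ bins differ by at most $\sqrt B/\delta$.

The number in (2) exceeds that in (3). Matching the remaining grains and targets in increasing order therefore pairs only equal or adjacent bins, and every error is at most $\delta$.

Label the grains by their original block. Anchor them at the first disk of its row 0, and anchor that disk at its counterpart in the preceding block. The very first disk is placed at a fixed anchor. Untuned grains have $D_g\le C$. Tuned grains form a fraction $4/P$, and have $D_g\le Cb$, apart from a fraction $\sqrt\delta$ of them with $D_g\le CB$. Hence

$$
\mathcal D\le\frac{12}{P}\log\frac1\delta+C.\tag{13}
$$

**Loading.** Start from the exact packing of the targets, and substitute the actual radii. Let $\mathbf T$ be the period of the stack, which is free for now. As coordinates $q$, use the displacements of rows $1,\dots,P$ of each block relative to the first disk of its row 0. Then $\mathbf T$ is affine in $q$, with $|\nabla T_x|^2=B$.

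Let $U$ be the energy of the listed contacts, treated as two-sided springs, and let $\mathsf H$ be its Hessian for the reference packing. The matrix $\mathsf H$ is bounded and couples only adjacent blocks. By the rigidity step, it is positive definite uniformly in $B$.

Its inverse is also uniformly bounded in the maximum norm [16]. To see this, write $\mathsf H^{-1}=\kappa\sum_j(1-\kappa\mathsf H)^j$ for a small constant $\kappa$. The $j$th term has bandwidth $O(j)$ and exponentially small Euclidean norm.

We seek a critical point of $U+\varepsilon(T_y+tT_x)$. For the reference packing and $t=0$, the linear response is $q^0=-\varepsilon\mathsf H^{-1}\nabla T_y$. By symmetry, the rows move vertically. The two layers of contacts adjacent to an odd row are equally compressed, and act in parallel with any brace across that row. Each such unit carries the full load. Every listed contact thus has an overlap between $c\varepsilon$ and $C\varepsilon$.

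For the actual packing, write $\nabla U=\mathsf Hq+\mathcal R(q)$. In the maximum norm, $\mathcal R(0)=O(\delta)$, and $\mathcal R$ has Lipschitz constant $O(\delta_0+\varepsilon)$ when $q=O(\varepsilon)$. The contraction principle gives a solution

$$
q=q^0+O\big(\varepsilon(\delta_0+|t|+\varepsilon)\big).
$$

Choose $\delta_0$ and $t_0$ small, and let $|t|\le t_0$. All listed overlaps are then positive and of order $\varepsilon$, no other pair touches, and the Hessian of $U$ remains positive definite.

Finally, $-dT_x/dt=\varepsilon\,\nabla T_x\cdot(\nabla^2U)^{-1}\nabla T_x\ge c\varepsilon B$, which is large. We can therefore choose $t$ so that $T_x$ is a multiple of the width, making the box rectangular. With this box held fixed, the load term is constant, and the packing is a strict local minimum of (2) up to translations. Its energy is of order $\varepsilon^2$, so (13) gives (12). ∎

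For $k\gg P$, the boundary term in (1) is negligible. Equations (1) and (12) then agree to within a factor of 12 as $E\to0$. By Theorem 2, the redundant grain area of these packings also stays positive in that limit.

## 8. Discussion

We have shown that stable packings of continuously polydisperse disks become isostatic when the thermodynamic limit is taken first, provided that the grains are not transported over distances growing as a power of $1/E$. The independence of constraints assumed in [4], and proved for exact tangencies in [7,8], is replaced by a quantitative estimate based on the identity (4). The same analysis controls the numbers of voids and fictitious contacts, and the grain area carried by redundant contacts.

Conversely, maintaining a fixed excess coordination at low energy requires a typical displacement $e^{\mathcal D}\ge E^{-\nu\Delta Z/8+o(1)}$. A triangulated packing of prescribed random radii requires $E^{-1/4+o(1)}$. This is consistent with the role of swap moves and adjustable radii in [9,10].

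Our results have definite limits. The radii must have bounded densities. A bidisperse mixture with any fixed smearing of its two sizes is covered, but the exactly bidisperse mixture simulated in [4] is not, and (6) fails for it because equal disks can be sorted locally into patches. The logarithmic rate is proved optimal among configurations of low energy. For stable packings we have proved only that the displacement term has the optimal order, using elongated boxes.

It remains open whether stability and bounded displacement together force a power law in $E$. Section 7.1 shows that any derivation of the measured exponent must use more than the energy and the distance travelled by the grains.
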